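\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Magnetism of cluster isomers and the maximal number of thermal anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many extrema the magnetic response of an equilibrium
ensemble of $n$ cluster isomers can have as a function of temperature.
The zero-field susceptibility has at most $2(n-1)$. In a finite field
each isomer occupies a band of Zeeman energies. If these bands form $c$
connected groups, the average moment has at most $2(2n-1-c)$ extrema.
This holds for Langevin paramagnets and for quantum spins of any size
with a common Land\'e factor. With suitable statistical weights, both
bounds are attained for all $n$ and $c$. A field can therefore double the
maximal number of anomalies, to $4(n-1)$, but cannot raise it further.
Two equally weighted isomers already show this doubling. We also derive
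the optimal condition on the moments and weights under which the
susceptibility of any number of isomers is monotonic.
\end{abstract}
\maketitle

\section{Introduction}

Small transition metal clusters often have several structures or spin
states with nearly the same energy and very different magnetic moments.
Borrmann, Diekmann, Hilf and Tom\'anek \cite{bdht} treated such isomers
as Langevin paramagnets in mutual equilibrium. For two isomers they found
that the susceptibility can pass through a minimum and a maximum instead
of following the Curie law, and they proposed this as a probe of cluster
structure. Later work examined the thermodynamics of two-isomer systems
in a field \cite{two,deceptive} and thermally accessible spin isomers of
palladium clusters \cite{moseler}. These studies concern particular
ensembles. To infer anything from a measured curve, one also needs to
know which curves $n$ isomers can produce at all.

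Some general tools are available. A ratio of two series or Laplace
transforms inherits monotonicity \cite{bk} and unimodality
\cite{yang,kvz} from the ratio of the coefficients, and there are
extensions to more turning points \cite{more}, related to total
positivity \cite{karlin}. Applied directly to the Zeeman levels, such
rules give a bound that grows with the spins. Saldanha, Shapiro and
Shapiro \cite{sss} proved that the Wronskian of two independent solutions
of a disconjugate differential equation of order $K$ has at most $2(K-2)$
real zeros. For the Langevin model this allows $4n-4$ extrema at zero
field ($K=2n$) and $8n-4$ in a finite field ($K=4n$). We know of no
sharp count in the literature.

We show below that the exact maxima are $2n-2$ and $4n-4$, and we give
the exact answer for every intermediate degree of overlap between the
Zeeman bands. The idea is that the microcanonical moment can rise only
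at the edge of a band. We then construct ensembles in which every
available edge produces its own peak.

\section{Theory}

Let isomer $i=1,\dots,n$ have energy $E_i$, moment $\mu_i\ge0$ and a
temperature independent weight $g_i>0$. Ref.~\cite{bdht} takes $g_i=1$.
General weights account for symmetry numbers and for classical harmonic
vibrations \cite{wales}. We set $k_{\rm B}=1$, $\beta=1/T$ and
$L(x)=\coth x-1/x$. The average moment along a field $H>0$ is
\begin{equation}\label{M}
M=\frac{\sum_i z_i\,\mu_iL(\beta\mu_iH)}{\sum_i z_i},\qquad
z_i=g_ie^{-\beta E_i}\,\frac{\sinh(\beta\mu_iH)}{\beta\mu_iH},
\end{equation}
and the susceptibility per cluster is
\begin{equation}\label{chi}
\chi=\lim_{H\to0}\frac MH=\frac\beta3\,
\frac{\sum_i g_i\mu_i^2e^{-\beta E_i}}{\sum_i g_ie^{-\beta E_i}}.
\end{equation}
We also treat the quantum version, in which isomer $i$ has spin $S_i$.
Its states $s=-S_i,\dots,S_i$ have moments $\gamma s$, energies
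$E_i-\gamma Hs$ and weights $g_i/(2S_i+1)$, with the same $\gamma>0$ for
all isomers.

For a real analytic function $f$ on $0<T<\infty$, let $N[f]$ be the
number of its local extrema, with $N=0$ for a constant. For $k\ge1$ we
have $N[f]\ge k$ exactly when there are $k+2$ ordered temperatures at
which the successive differences of $f$ are nonzero and alternate in
sign. These are finitely many strict inequalities. Hence an upper bound
on $N$ survives pointwise limits.

We first need a rule of signs for thermal averages. The rule is of the
known type discussed above, and its proof iterates the auxiliary function
of Yang, Chu and Wang \cite{yang}. Consider levels
$\epsilon_1<\dots<\epsilon_K$ with weights $w_j>0$ and real values $m_j$,
not all equal, and put
\begin{equation}\label{f}
f(\beta)=\frac{A(\beta)}{Z(\beta)}
=\frac{\sum_j w_jm_je^{-\beta\epsilon_j}}{\sum_j w_je^{-\beta\epsilon_j}}.
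\end{equation}
Let $\sigma$ be the number of sign changes in the sequence
$d_j=m_{j+1}-m_j$, zeros being discarded. {\em Then $f'$ has at most
$\sigma$ real zeros, counted with multiplicity.}

We use induction on $K$. Shift the energies so that $\epsilon_1=0$; then
$Z'<0$. The function $f_1=A'/Z'$ is an average of the form (\ref{f}) over
the levels $2,\dots,K$, with weights $w_j\epsilon_j$. For $h=Zf_1-A$ one
finds
\begin{equation}\label{h}
f'=\frac{Z'}{Z^2}\,h,\qquad h'=Zf_1',\qquad h(+\infty)=w_1d_1.
\end{equation}
If $m_2=\dots=m_K$, which includes $K=2$, then $h$ is a nonzero constant
and $f'$ has no zero. Otherwise let $d_r$ be the first nonzero term of
$d_2,d_3,\dots$, and let $\sigma_1\le\sigma$ count the sign changes of
this shorter sequence. For large $\beta$, the leading term of $f_1-m_2$
is a positive multiple of $d_re^{-\beta(\epsilon_{r+1}-\epsilon_2)}$, and
$h'$ has the sign of $-d_r$. By induction $h'$ has at most $\sigma_1$
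zeros, so by Rolle's theorem $h$ has at most $\sigma_1+1$. Suppose that
$h$ has exactly $\sigma_1+1$, the largest being $\beta_*$. Rolle's theorem
then accounts for all zeros of $h'$, and none lies beyond $\beta_*$.
Therefore $w_1d_1=\int_{\beta_*}^\infty h'\,d\beta$ has the sign of
$-d_r$, which means $\sigma=\sigma_1+1$. This completes the induction.

If the sequence $m_j$ consists of $q$ consecutive non-increasing runs,
at most $q-1$ of the $d_j$ are positive. Each of them takes part in at
most two sign changes, so
\begin{equation}\label{runs}
N[f]\le2(q-1).
\end{equation}

At zero field we can treat the general Van Vleck susceptibility
\cite{vv} of a system with $n$ distinct energy levels,
\begin{equation}\label{vv}
\chi=\frac{\sum_i g_i(\beta C_i+V_i)e^{-\beta E_i}}
{\sum_i g_ie^{-\beta E_i}},\qquad C_i\ge0,
\end{equation}
with arbitrary real $V_i$. Eq.~(\ref{chi}) is the case $C_i=\mu_i^2/3$,
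$V_i=0$, once isomers of equal energy are merged. Split each level into
two levels $E_i\mp\epsilon$, with weights $g_i/2$ and values
$V_i\pm C_i/\epsilon$. The average (\ref{f}) over these $2n$ levels is
Eq.~(\ref{vv}) with $\beta C_i$ replaced by
$C_i\tanh(\beta\epsilon)/\epsilon$. For small $\epsilon$ its values form
$n$ non-increasing runs. Letting $\epsilon\to0$ in Eq.~(\ref{runs}), we
obtain
\begin{equation}\label{zero}
N[\chi]\le2(n-1).
\end{equation}

In a finite field we assign to isomer $i$ the Zeeman band
$I_i=[E_i-b_i,E_i+b_i]$, where $b_i=\mu_iH$ in the classical and
$b_i=(S_i+\frac12)\gamma H$ in the quantum case. Let $c$ be the number of
connected components of the union of the bands, and assume for now that
all $b_i>0$. In both cases
\begin{equation}\label{band}
M=\frac{\sum_i\rho_i\int_{I_i}m_i(E)\,e^{-\beta E}\,dE}
{\sum_i\rho_i\int_{I_i}e^{-\beta E}\,dE},\qquad \rho_i=\frac{g_i}{2b_i},
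\end{equation}
with non-increasing functions $m_i$. For a Langevin paramagnet this is
the substitution $E=E_i-\mu_iH\cos\theta$, and $m_i(E)=(E_i-E)/H$. For a
quantum spin we put $m_i(E)=\gamma s$ on the cell of width $\gamma H$
centred at $E_i-\gamma Hs$. Spreading each level over its cell multiplies
numerator and denominator by the same factor
$\sinh(\beta\gamma H/2)/(\beta\gamma H/2)$, so $M$ is unchanged. This is
the only step that needs a common Land\'e factor.

There are at most $2n$ distinct band edges and hence at most $2n-1$
intervals between consecutive edges. Exactly $c-1$ of these intervals are
gaps, so the bands cover $q\le2n-c$ of them. On each covered interval the
set of contributing isomers is fixed. The total density
$\rho=\sum\rho_i$ is constant there, and the microcanonical moment
\begin{equation}\label{micro}
m(E)=\rho^{-1}\sum_{i:\,E\in I_i}\rho_i\,m_i(E)
\end{equation}
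is non-increasing. Now replace the integrals in Eq.~(\ref{band}) by
midpoint Riemann sums on these $q$ intervals. The result is an average of
the form (\ref{f}) whose values form $q$ non-increasing runs, and it
converges to $M$ at every temperature as the mesh is refined.
Eq.~(\ref{runs}) gives our main bound,
\begin{equation}\label{main}
N[M]\le2(2n-1-c)\le4(n-1).
\end{equation}
A classical isomer with $\mu_i=0$ is included by taking $\mu_i\to0^+$,
since a small widening of its band does not change $c$. Maxima and minima
alternate, so $M$ has at most $2n-1-c$ maxima. For Langevin isomers with
$E_1<\dots<E_n$, the zero-field bound $2(n-1)$ remains valid as long as
\begin{equation}
H<\min_i\frac{E_{i+1}-E_i}{\mu_i+\mu_{i+1}},
\end{equation}
because then $c=n$.

We next ask when the susceptibility (\ref{chi}) can have an extremum at
all. Let $n\ge2$, let isomer 1 have the lowest energy, let all moments be
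positive, and put
\begin{equation}
R=e^\lambda=\frac{\mu_{\max}}{\mu_{\min}},\qquad
G=\frac1{g_1}\sum_{i\ge2}g_i .
\end{equation}
With $y_i=\beta(E_i-E_1)\ge0$ and averages taken with the probabilities
$p_i\propto g_ie^{-y_i}$,
\begin{equation}
\frac{d\ln\chi}{d\ln T}=\Phi-1,\qquad
\Phi=\frac{\langle\mu^2y\rangle}{\langle\mu^2\rangle}-\langle y\rangle .
\end{equation}
Suppose that $\Phi>1$ at some temperature. Let $\mathcal B$ be the set of
isomers with $y_i>\langle y\rangle+\Phi$ and $\mathcal A$ its complement,
which contains isomer 1. The sum
$\sum_ip_i\mu_i^2(y_i-\langle y\rangle-\Phi)$ vanishes. It becomes
non-negative if we replace $\mu_i$ by $\mu_{\max}$ on $\mathcal B$ and by
$\mu_{\min}$ on $\mathcal A$. This replacement therefore does not lower
$\Phi$. In particular $\mathcal B$ is not empty, since equal moments give
$\Phi=0$. With $x=p(\mathcal B)/p(\mathcal A)$ we get
\begin{equation}\label{phi}
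\Phi\le\left(\frac{R^2x}{1+R^2x}-\frac{x}{1+x}\right)
\bigl(\langle y\rangle_{\mathcal B}-\langle y\rangle_{\mathcal A}\bigr),
\end{equation}
where the subscripts denote conditional averages. Here
$\langle y\rangle_{\mathcal A}\ge0$, and by Jensen's inequality
\begin{equation}\label{jensen}
\langle y\rangle_{\mathcal B}\le\ln\langle e^y\rangle_{\mathcal B}
=\ln\frac{\sum_{\mathcal B}g_i}{x\sum_{\mathcal A}g_ie^{-y_i}}
\le\ln\frac Gx .
\end{equation}
Writing $Rx=e^{-u}$, we arrive at
\begin{equation}\label{phi2}
1<\Phi\le\frac{(\ln G+\lambda+u)\sinh\lambda}{\cosh\lambda+\cosh u}.
\end{equation}
The numerator minus the denominator is concave in $u$. Its maximum, at
$u=\lambda$, is $(\ln G+2\lambda)\sinh\lambda-2\cosh\lambda$, and this
must be positive. Since $\chi$ is analytic and not constant, we conclude
that {\em $\chi$ decreases strictly with $T$, for every choice of the
excitation energies, if}
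\begin{equation}\label{onset}
\left(\ln R+\tfrac12\ln G\right)\frac{R^2-1}{R^2+1}\le1 .
\end{equation}

\section{Results and Discussion}

We now show that Eqs.~(\ref{zero}), (\ref{main}) and (\ref{onset}) cannot
be improved. Take Langevin isomers with positive moments. Choose units
with $H=1$, and shift the energies so that the smallest of the lower band
edges $a_i=E_i-\mu_i$ is zero. Eq.~(\ref{M}) becomes
\begin{equation}\label{closed}
M=\frac{P(T)}{D(T)}-T,\qquad
\begin{aligned}
P&=\sum_i g_i\,e^{-a_i/T}\bigl(1+e^{-2\mu_i/T}\bigr),\\
D&=\sum_i \frac{g_i}{\mu_i}\,e^{-a_i/T}\bigl(1-e^{-2\mu_i/T}\bigr).
\end{aligned}
\end{equation}
As $T\to0$, up to exponentially small terms,
\begin{equation}\label{low}
M\simeq M_0-T,\qquad
M_0=\frac{\sum_{a_i=0}g_i}{\sum_{a_i=0}g_i/\mu_i}.
\end{equation}
As $T\to\infty$, both $M$ and $D$ tend to zero through positive values.

The doubling already occurs in the example of Ref.~\cite{bdht}, which has
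$g_1=g_2=1$, $\mu_1=1\,\mu_{\rm B}$, $\mu_2=10\,\mu_{\rm B}$ and
$\Delta E=E_2-E_1=0.01$~eV. Choose $\mu_{\rm B}H=\Delta E/9.1$. This is a
field of 19.0~T, just below the ground state crossing at 19.2~T. In units
of $\mu_{\rm B}H$ the bands are $[0,2]$ and $[0.1,20.1]$. Table~\ref{tab}
evaluates Eq.~(\ref{closed}) at a few temperatures. The moment falls,
rises, falls, rises and falls again, so by Eq.~(\ref{main}) it has exactly
four extrema. There is one maximum below 13~K and a second one above.
Correspondingly, $m(E)$ jumps upwards twice. The first jump is at
$E=0.1$, where aligned states of isomer 2 become available. The second is
at $E=2$, where the anti-aligned states of isomer 1 run out.

For general $n$ we add isomers one at a time. We say that $M$ has a
{\em $k$-zigzag} if there are temperatures $0=T_0<T_1<\dots<T_{2k+1}$ with
\begin{equation}\label{zig}
M_0=M(T_0)>M(T_1)<M(T_2)>\dots>M(T_{2k+1}).
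\end{equation}
By continuity $T_0$ may be moved to a small positive value, so a
$k$-zigzag implies $N[M]\ge2k$. A single isomer has a 0-zigzag.

{\em One overlapping isomer can raise $k$ by two.} Add an isomer with
weight $\kappa$, lower edge $\delta>0$ and moment $\mu$, and call the new
average moment $\tilde M$. By Eq.~(\ref{closed}), at every fixed $T>0$,
\begin{equation}
\tilde M(T)\to F(T)=M(T)+\frac{\kappa}{D(T)}
\qquad(\delta\to0,\ \mu\to\infty).
\end{equation}
Fix $\kappa$ so small that $F$ obeys the inequalities (\ref{zig}) among
$T_1,\dots,T_{2k+1}$, and also $F(T_1)<M_0$. Since $D(0^+)$ is finite and
positive, $F(0^+)>M_0$, and there is a $t_2<T_1$ with $F(t_2)>M_0$. Since
$F\to\infty$ at high temperature, there is a $t_3>T_{2k+1}$ with
$F(t_3)>F(T_{2k+1})$. Now fix $\delta$ so small and $\mu$ so large that
all these strict inequalities hold for $\tilde M$ as well, and that the
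new band starts inside the lowest band. Because $\delta>0$, the new isomer
does not change $M_0$. Eq.~(\ref{low}) then provides a $t_1<t_2$ with
$\tilde M(t_1)<M_0$. Finally $\tilde M\to0$ provides a $t_4>t_3$ with
$\tilde M(t_4)<\tilde M(t_3)$. The temperatures
\[
0,\ t_1,\ t_2,\ T_1,\dots,T_{2k+1},\ t_3,\ t_4
\]
form a $(k+2)$-zigzag.

{\em One separated isomer can raise $k$ by one.} Add an isomer with
weight 1, moment $\Lambda$ and energy $2\Lambda$, and let
$\Lambda\to\infty$. Its band $[\Lambda,3\Lambda]$ forms a new component.
At fixed $T$ its contributions to $P$ and $D$ vanish, so the old zigzag
persists. At $T=\Lambda$ its term in the partition function is
$e^{-2}\sinh1$, the old terms sum to at most $\sum_ig_i$, and its mean
moment is $\Lambda L(1)$. Thus $\tilde M(\Lambda)\to\infty$. For large
fixed $\Lambda$ we may therefore append $T=\Lambda$, and then a much
higher temperature, to the zigzag.

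Start with one isomer, and add $n-c$ overlapping and then $c-1$ separated
ones. The bands form $c$ components and $k=2(n-c)+c-1$. Hence, for all
$1\le c\le n$,
\begin{equation}\label{sharp}
\max N[M]=2(2n-1-c),
\end{equation}
where the maximum is taken over energies, moments and weights. The second
step also works for $\chi$, with any small $T_0>0$. The new isomer is
negligible at fixed $T$, while Eq.~(\ref{chi}) shows that the new
susceptibility at $T=\Lambda$ grows in proportion to $\Lambda$. Thus
\begin{equation}\label{sharp0}
\max N[\chi]=2(n-1),
\end{equation}
even with all $g_i=1$.

These examples rest on finitely many strict inequalities, and their
overlaps and gaps have positive length. They therefore persist on open
sets of parameters. They also persist for quantum spins with
$\gamma\to0$ and $\gamma S_i\to\mu_i$, since $M$ then converges pointwise
to Eq.~(\ref{M}). Rescaling moments and field inversely restores any
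given $\gamma$. So Eq.~(\ref{sharp}) holds in the quantum model too, if
large spins are admitted.

The criterion (\ref{onset}) is optimal for all weights and all $R$. Give
isomer 1 the moment $\mu_{\min}$, and give all others the moment
$\mu_{\max}$ and a common excitation energy $\Delta E>0$. Then the upper
bound on $\Phi$ in Eq.~(\ref{phi2}) is an equality, with
$x=Ge^{-\beta\Delta E}$. If Eq.~(\ref{onset}) fails, then
$\ln G+2\lambda>0$, and at $\beta\Delta E=\ln G+2\lambda$ we have
$u=\lambda$ and $\Phi>1$. As $\chi$ diverges at $T=0$ and vanishes at
infinity, it has a minimum and a maximum. For two equally weighted
isomers, with the larger moment on the upper one, the anomaly of
Ref.~\cite{bdht} therefore appears exactly when $\lambda\tanh\lambda>1$,
that is, for $\mu_2/\mu_1>3.319\ldots$. For $n$ equally weighted isomers
$G=n-1$, and the critical ratio tends to one with $R-1\sim2/\ln n$.

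In a finite field there is no such threshold. Let $\mu_2>\mu_1>0$ and
$\Delta E>0$, with any weights. At $H_*=\Delta E/(\mu_2-\mu_1)$ the lower
band edges coincide, and Eq.~(\ref{low}) gives $M_0>\mu_1$. So $M$ exceeds
$\mu_1$ at some $T>0$, and by continuity it still does for fields slightly
below $H_*$. At these fields $M$ starts from $\mu_1$ with a negative
slope, and it must have a minimum and a maximum.

The bounds can be applied to data without fitting any energy. A zero-field
susceptibility with $k$ resolved maxima requires at least $k+1$ isomers of
different energy. A moment with $k$ maxima at some fixed field requires at
least $1+k/2$ isomers. In particular, a second peak in a strong field is
not by itself evidence for a third isomer, whereas a second peak at zero
field is.

These statements assume one equilibrated cluster species with constant
weights. They do not cover frozen mixtures or quantised vibrations.
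Magnetic anisotropy and unequal Land\'e factors are covered at zero field,
through Eq.~(\ref{vv}), but not in a finite field. The values in
Table~\ref{tab} belong to the classical model, which is an idealisation
for a moment as small as $1\,\mu_{\rm B}$. Finally, our construction of
$4(n-1)$ extrema uses unequal weights when $n\ge3$. With all $g_i=1$, the
example of Table~\ref{tab} and $n-2$ separated isomers give $2n$ extrema.
We have not determined where between $2n$ and $4(n-1)$ the maximum lies
under this restriction.

\begin{table}[htb]
\caption{Eq.~(\ref{closed}) for $g_1=g_2=1$, $\mu_1=1$, $\mu_2=10$,
$a_1=0$ and $a_2=0.1$. Moments are in units of $\mu_{\rm B}$ and
temperatures in units of $\mu_{\rm B}H/k_{\rm B}$, which is 12.75~K for
$\Delta E=0.01$~eV.}
\label{tab}
\begin{tabular}{cccc}
\hline
$T$ & $P$ & $D$ & $M$\\
\hline
$0$      & 1      & 1      & 1\\
$0.01$   & 1.0000 & 1.0000 & 0.990\\
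$0.2$    & 1.6066 & 1.0606 & 1.315\\
$1$      & 2.0402 & 0.9551 & 1.136\\
$4$      & 2.5884 & 0.4903 & 1.279\\
$\infty$ & 4      & 0      & 0\\
\hline
\end{tabular}
\end{table}

\end{document}
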